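\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\bpsi}{\bar{\psi}}
\newcommand{\Mbar}{\overline{\cM}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
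\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Edge Lattices and a Torelli Theorem in Orbifold Gromov-Witten Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an algebraic torus act on a smooth Deligne-Mumford stack. When there are finitely many orbits of dimension at most one, Liu and Sheshmani computed the equivariant orbifold Gromov-Witten invariants from the stacky GKM graph.
\begin{enumerate}
\item[(i)] We extend their formula, in all genera, to actions whose fixed points and one-dimensional orbits need not be isolated. The edge terms are given in closed form by lattices built from classical equivariant cohomology.
\item[(ii)] We prove a converse: for a projective stack, these lattices can be recovered from the small equivariant quantum product. For a smooth projective variety with isolated fixed points, it follows that three objects determine one another: the small equivariant quantum cohomology, the equivariant theory in all genera, and the complexified equivariant $K$-theory together with the tangent weights. Rational equivariant cohomology cannot replace $K$-theory here.
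\item[(iii)] We determine exactly when two abstract stacky GKM graphs with the same underlying graph and vertex data have the same invariants.
\end{enumerate}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

\subsubsection{Smooth GKM stacks}
Let $T=(\bC^*)^m$ act on a smooth Deligne-Mumford (DM) stack $\cX$. The action is GKM if it has finitely many fixed points and one-dimensional orbits. For such actions, the main theorem of Liu-Sheshmani \cite[Section 6]{LS} writes each equivariant orbifold Gromov-Witten (GW) invariant as a sum over graphs. The vertex terms are Hurwitz-Hodge integrals and the edge terms are products of weights. The input is the stacky GKM graph, which records among other things a connection and, for each compact edge, a central extension of a finite group by $\bC^*$. Zong \cite{Zo} proved a Givental formula for the same class of stacks. For GKM manifolds, Holmes-Muratore \cite{HM} showed that the connection is not needed.

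\subsubsection{Non-isolated orbits}
Without the GKM condition, an edge term is an integral over a moduli space of chains of orbits, which may be singular and obstructed. For smooth projective varieties with a $\bC^*$-action, Musta\c{t}\u{a}-Musta\c{t}\u{a} \cite{MM} reduce the GW theory to that of the fixed locus. They approach the edge integrals through a system of weighted blow-ups relating the stacky GIT quotients of the variety and of its Bia\l ynicki-Birula strata. The case of a projective bundle $\bP(V\oplus\cO)$ is explicit and is used in \cite{FL,Fan}.

We address two questions. Is there a closed formula for the edge terms of a general torus action on a stack? And exactly which data of the action do the invariants depend on?

\subsection{Summary of results}

\subsubsection{The localization formula}
We work under a properness condition, Assumption \ref{assume}. It holds for every torus action when the coarse space of $\cX$ is projective, and for every GKM stack with quasi-projective coarse space. The inertia groups and their tangent representations are arbitrary.

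In Section \ref{sec:lattices} we attach to a nonzero rational character $\chi$ a twisted inertia stack $\cY$. For a variety and an integral character, it is essentially the fixed locus of $\ker\chi$. Restricting the equivariant cohomology of $\cY$ to its fixed points and multiplying by an explicit finite product gives a lattice $\Lambda$ in a space of Laurent series. This lattice is the graph of an operator $\sE$, which is given by the finite sum \eqref{eqn:E}. We prove that $\sE$ equals the edge integral, with arbitrary descendants at both ends. The resulting graph sum is Theorem \ref{thm:main}.

Its vertex terms are twisted invariants of $\cX^T$, which cannot be avoided since the action may be trivial. When $\cX^T$ is finite they are Hurwitz-Hodge integrals, and the formula computes every invariant.

\subsubsection{The converse}
In Section \ref{sec:torelli} we recover $\Lambda$ from the pole at $z=\chi$ of the fundamental solution of the quantum differential equation. This has three consequences.
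\begin{enumerate}
\item For projective stacks with a given fixed locus, normal bundle and $H^2_T$, the GW invariants agree \emph{if and only if} the equivariant cohomology rings of the twisted inertia stacks agree (Theorem \ref{thm:stacks}).
\item For projective varieties with isolated fixed points, nothing has to be given in advance. The small equivariant quantum cohomology determines the tangent weights and $K_T(X)\otimes\bC$, and these determine the invariants in all genera (Theorem \ref{thm:K}).
\item The invariants of an abstract stacky GKM graph see the edge decorations only through certain bijections between conjugacy classes, and they determine these bijections (Theorem \ref{thm:GKM}). This extends the theorem of \cite{HM} to stacks and adds a converse.
\end{enumerate}
For a projective GKM manifold, rational equivariant cohomology and the Chern classes determine the graph, hence the invariants. Example \ref{ex:surfaces} shows that they do not determine the invariants of a $\bC^*$-action with isolated fixed points, even on a surface. We do not decide whether integral equivariant cohomology would suffice.

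\subsubsection{Sources of the method}
Cutting fixed maps into unbroken chains is standard \cite{OP,MO,MM}. The auxiliary stack of Section \ref{sec:edge} is a version of Seidel's fibration \cite{Se} for a fractional cocharacter, and the product \eqref{eqn:Delta} is the orbifold form of the factor in shift operators \cite{MO,Ir}. The use of triangular classes is modelled on stable envelopes \cite{MO}. The recursion for poles in Section \ref{sec:poles} goes back to Givental \cite{Gi}; see \cite{FL} for poles of higher order.

\section{Torus actions on smooth Deligne-Mumford stacks}

\subsection{Conventions}
Throughout, $\cX$ is a connected smooth separated DM stack of finite type over $\bC$, with quasi-projective coarse space $X$ and an action of $T$. Cohomology has rational coefficients, and odd classes obey the Koszul sign rule. Let $M$ be the character lattice of $T$, let $R_T=H^*(\cB T)$, and let $Q_T$ be its fraction field.

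We replace $T$ by a finite cover whenever convenient, so that weights lie in $M_\bQ$. After doing so, the fixed locus of a subtorus is a smooth closed substack on which the subtorus acts trivially \cite[Section 5]{AHR}. For a vector bundle $V$ of rank $r$ and a linear form $x$, put $e_x(V)=\sum_i c_i(V)x^{r-i}$.

\subsection{The fixed locus}
Let $\cN$ be the normal bundle of $\cX^T$. Its pullback to the inertia stack $\cI\cX^T$ splits as
$$
\bigoplus_{w\in M_\bQ\setminus 0,\ \alpha\in\bQ/\bZ}\cN_{w,\alpha},
$$
where $T$ acts on $\cN_{w,\alpha}$ with weight $w$ and the universal automorphism acts by $e^{2\pi\sqrt{-1}\alpha}$. By localization, the equivariant Chen-Ruan cohomology of $\cX$ over $Q_T$ is
$$
\cH=H^*(\cI\cX^T)\otimes Q_T .
$$
When $\cX^T$ is proper, $\cH$ has the pairing
$$
(\gamma,\gamma')=\int_{\cI\cX^T}\frac{\gamma\cup\iota^*\gamma'}{\prod_w e_w(\cN_{w,0})},
$$
where $\iota$ inverts the automorphism. Let $\{\phi_i\}$, $\{\phi^i\}$ be dual bases, and let $\one$ be the unit of the untwisted sector. Products in $\cH$ are ordinary cup products, taken on each sector separately.

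\subsection{Attracting sets}\label{sec:BB}
Let $\chi\in M_\bQ\setminus 0$, and let $T'\subset T$ be the subtorus of codimension one on which $\chi$ vanishes. Choose a rational cocharacter $k$ with $\langle\chi,k\rangle=1$ and an integer $a\geq2$ such that $\kappa=ak$ is a cocharacter. For a connected component $\cZ$ of $\cX^{T'}$, let $\cZ^+$ be the set of points $x\in\cZ$ for which $\lim_{u\to0}\kappa(u)x$ exists in the coarse space. Call $(\cZ,\chi)$ \emph{admissible} if $\cZ^+$ is closed and proper.

\begin{assumption}\label{assume}
The stack $\cX^T$ is proper, and for all $\chi$ and $\cZ$ at least one of $(\cZ,\chi)$, $(\cZ,-\chi)$ is admissible.
\end{assumption}

If $X$ is projective, every pair is admissible. The assumption also holds if $X$ is equivariantly projective over an affine variety which a cocharacter of $T$ contracts to a point. It holds for GKM stacks, since the coarse space of $\cZ$ is then a point, $\bC^*$, $\bC$ or $\bP^1$. We impose it from now on.

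We use the Bia\l ynicki-Birula decomposition in the following form \cite{Sk}, \cite[Section 5]{AHR}. Let $\bC^*$ act on a smooth DM stack $\cY$ with quasi-projective coarse space, with fixed components $F_i$. The points whose limit at $0$ lies in $F_i$ form a smooth locally closed substack $\cY_i^+$. It is an affine fibration over $F_i$, and its normal bundle along $F_i$ is the part of $T\cY$ of negative weight. The coarse space is normal, so it embeds equivariantly in a projective space. Hence the $F_i$ can be numbered so that each $\cY^+_{\geq i}=\bigcup_{j\geq i}\cY_j^+$ is closed in $\cY^+=\bigcup_j\cY_j^+$.

\section{Twisted inertia stacks and edge lattices}\label{sec:lattices}

Fix an admissible pair $(\cZ,\chi)$, and choose $k$ and $a$ as above. Let $s$ be a variable, and put
$$
z=\chi+s,\qquad \cO=Q_T[[s]],\qquad \cH_\cZ=H^*(\cI\cZ^T)\otimes Q_T .
$$
For fixed $\chi$, the space $\cH$ is the direct sum of the $\cH_\cZ$ over all components $\cZ$. We write $P_+$ and $P_-$ for the regular and polar parts of a Laurent series in $s$.

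\subsection{The twisted inertia stack}
Let $\mu_a$ act on $\cZ$ through $\kappa$, and put $\zeta=e^{2\pi\sqrt{-1}/a}$.

\begin{definition}
The twisted inertia stack $\cY$ is the open and closed substack of $\cI[\cZ/\mu_a]$ lying over the component $\zeta^{-1}$ of $\cI\cB\mu_a$.
\end{definition}

If $\cX$ is a variety, then $\cY=\cZ^{\kappa(\zeta)}\times\cB\mu_a$. In general $\cY$ is smooth, and $\bC^*$ acts on it through $\kappa$. We identify $H^*(\cB\bC^*)$ with $\bQ[s]$ so that a weight $w$ has first Chern class $-\langle w,k\rangle s$. As $T$ acts trivially on $\cZ^T$,
$$
\cY^T=\cI\cZ^T\times\cB\mu_a .
$$
The automorphism $(g,\zeta^{-1})$ acts on $\cN_{w,\alpha}$ by $e^{2\pi\sqrt{-1}(\alpha-\langle w,k\rangle)}$. The normal bundle of $\cY^T$ in $\cY$ is therefore $\bigoplus_{c\in\bQ\setminus0}\cN_{c\chi,c}$. Its Euler class is $e^+e^-$, where
$$
e^\pm=\prod_{\pm c>0}e_{-cs}(\cN_{c\chi,c}).
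$$
The set $\cY^+$ is the preimage of $[\cZ^+/\mu_a]$, so it is closed and proper. Using cohomology with supports in $\cY^+$, define
\begin{equation}\label{eqn:A}
A_{\cZ,\chi}=\mathrm{Im}\Big(H^*_{\bC^*}(\cY,\cY\setminus\cY^+)\longrightarrow H^*(\cI\cZ^T)[s]\Big).
\end{equation}
When $\cZ$ is proper, this is the image of $H^*_{\bC^*}(\cY)$.

Number the components $F_i$ of $\cY^T$ as in Section \ref{sec:BB}. Let $b$ run through the union of homogeneous bases of the $H^*(F_i)$.

\begin{lemma}\label{lm:basis}
The $\bQ[s]$-module $A_{\cZ,\chi}$ has a basis $\{\eta_b\}$ such that, for $b\in H^*(F_i)$, the class $\eta_b$ vanishes on $F_j$ for $j<i$ and equals $e^-b$ on $F_i$.
\end{lemma}

\begin{proof}
Put $H_i=H^*_{\bC^*}(\cY,\cY\setminus\cY^+_{\geq i})$. The Thom isomorphism gives, up to a shift of degree, a long exact sequence
$$
\cdots\to H_{i+1}\to H_i\xrightarrow{\ p\ } H^*(F_i)[s]\to\cdots .
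$$
The restriction of $\eta\in H_i$ to $F_i$ is $e^-p(\eta)$, and its restriction to $F_j$ is zero for $j<i$. By localization, the connecting map vanishes after inverting $s$. By descending induction $H_{i+1}$ is free, so the connecting map is zero and $H_i$ is free. Now lift each $b$ along $p$.
\end{proof}

\subsection{The lattice}
Regard $\alpha\in\bQ/\bZ$ as a subset of $\bQ$, and define the finite product
\begin{equation}\label{eqn:Delta}
\Delta=\prod_{w,\alpha}\ \frac{\displaystyle\prod_{j\in\alpha,\ 0\leq j\leq\langle w,k\rangle}e_{w-jz}(\cN_{w,\alpha})}{\displaystyle\prod_{j\in\alpha,\ \langle w,k\rangle<j<0}e_{w-jz}(\cN_{w,\alpha})}
\end{equation}
on $\cI\cZ^T$. The form $w-jz$ vanishes at $s=0$ only if $w=j\chi$, in which case $j=\langle w,k\rangle$. The factors with this property are exactly those of $e^+$. Hence
$$
U=\Delta/e^+
$$
is a unit of $\cH_\cZ[[s]]$.

\begin{definition}
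The edge lattice is the $\cO$-module
$$
\Lambda_{\cZ,\chi}=\frac{U}{e^-}\cdot\cO A_{\cZ,\chi}\ \subset\ \cH_\cZ((s)).
$$
\end{definition}

Define an $\cO$-linear map $\sB:\cH_\cZ[[s]]\to\cH_\cZ((s))$ by
$$
(1+\sB)(Ub)=\frac{U}{e^-}\,\eta_b .
$$

\begin{proposition}\label{prop:graph}
We have $\Lambda_{\cZ,\chi}=\{f+\sE_{\cZ,\chi}f: f\in\cH_\cZ[[s]]\}$, where
\begin{equation}\label{eqn:E}
\sE_{\cZ,\chi}=\sum_{l\geq0}(-1)^lP_-\sB\,(P_+\sB)^l:\ \cH_\cZ[[s]]\longrightarrow s^{-1}\cH_\cZ[s^{-1}].
\end{equation}
The sum is finite.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:basis}, $\Lambda_{\cZ,\chi}$ is the image of $1+\sB$, and $\sB$ sends the summand of $F_i$ into the summands of the $F_j$ with $j>i$. So $P_+\sB$ is nilpotent. The element $(1+\sB)h$ has regular part $(1+P_+\sB)h$ and polar part $P_-\sB h$, and $1+P_+\sB$ is invertible.
\end{proof}

\begin{example}\label{ex:P2}
Let $\bC^*$ act on $\bP^2$ with tangent weights $(1,2)$, $(-1,1)$, $(-2,-1)$ at $p_0,p_1,p_2$. Set the equivariant parameter to $1$ and take $\chi=1$. Then $A$ has the basis $(1,1,1)$, $(0,s,2s)$, $(0,0,2s^2)$, and
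$$
\frac{U}{e^-}=\Big(2(1-s),\ \frac1s,\ \frac{-1}{2s^2(1-s)}\Big),\qquad
\sE(\one_{p_0})=\frac{\one_{p_1}}{2s}-\frac{\one_{p_2}}{4s^2}.
$$
By Proposition \ref{prop:edge} below, the last term is the contribution of the one-parameter family of invariant conics.
\end{example}

\section{Orbifold Gromov-Witten theory}

\subsection{Equivariant invariants}
Let $\Mbar_{g,n}(\cX,\beta)$ be the stack of twisted stable maps of \cite{AGV}, with no sections of the marked gerbes. Its virtual class gives the same invariants as the weighted class of \cite{LS}. The evaluation maps go to the rigidified inertia stack, whose cohomology we identify with that of $\cI\cX$. The classes $\bpsi_j$ come from the cotangent lines of the coarse curve.

The virtual localization formula states that
$$
[\cM]^\vir=i_*\frac{[\cM^T]^\vir}{e_T(N^\vir)}
$$
for a DM stack $\cM$ with a $T$-equivariant perfect obstruction theory. It is due to Graber-Pandharipande \cite{GP}; their embedding and resolution hypotheses are removed in \cite{CKL,AKLPR}. For $\gamma_j\in\cH$ we put, as in \cite{LS},
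$$
\langle\gamma_1\bpsi^{a_1},\dots,\gamma_n\bpsi^{a_n}\rangle_{g,\beta}
=\int_{[\Mbar_{g,n}(\cX,\beta)^T]^\vir}\frac{\prod_j\mathrm{ev}_j^*\gamma_j\,\bpsi_j^{a_j}}{e_T(N^\vir)}.
$$

Let $\cX^1$ be the union of $\cX^T$ and the sets $\cZ^+$ of the admissible pairs. Only the finitely many directions of the weights of $\cN$ contribute, so $\cX^1$ is proper. It contains the image of every fixed map, so the integral is defined. Degrees may be taken in $H_2(X;\bQ)$, or more finely in $H_2(\cX^1;\bQ)$, and Section \ref{sec:localization} is valid for either choice. For a GKM stack the second choice gives the formal invariants of \cite{LS}. We record degrees by Novikov variables $q^\beta$.

\subsection{Twisted invariants of the fixed locus}\label{sec:vertex}
Let $\pi$ and $f$ be the universal curve and map over $\Mbar_{g,n}(\cX^T,\beta)$. Define
$$
\langle\gamma_1\bpsi^{a_1},\dots,\gamma_n\bpsi^{a_n}\rangle^\tw_g
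=\sum_\beta q^\beta\int_{[\Mbar_{g,n}(\cX^T,\beta)]^\vir}\frac{\prod_j\mathrm{ev}_j^*\gamma_j\,\bpsi_j^{a_j}}{e_T(R\pi_*f^*\cN)} .
$$
At a vertex of a graph which meets an edge, we add the following unstable terms of genus zero and degree zero:
\begin{equation}\label{eqn:unstable}
\begin{gathered}
\Big\langle\frac{\gamma}{w-\bpsi}\Big\rangle=w\,(\gamma,\one),\qquad
\Big\langle\frac{\gamma}{w-\bpsi},\gamma'\bpsi^{l}\Big\rangle=(-w)^l(\gamma,\gamma'),\\
\Big\langle\frac{\gamma}{w-\bpsi},\frac{\gamma'}{w'-\bpsi}\Big\rangle=\frac{(\gamma,\gamma')}{w+w'} .
\end{gathered}
\end{equation}
They are extended to poles of higher order by differentiating in $w$ and $w'$. The last term and its derivatives are omitted when $w+w'=0$.

Tseng's quantum Riemann-Roch theorem \cite{Ts} expresses the twisted invariants through the ordinary invariants of $\cX^T$. For finite $\cX^T$, the latter are computed in \cite{JK}.

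\section{Torus fixed points and virtual localization}\label{sec:localization}

\subsection{Chains}
A finite cover of $T$ acts on the domain of a $T$-fixed twisted stable map. A component with trivial action maps to $\cX^T$. Any other component covers the closure of a one-dimensional orbit, and its coarse curve has opposite tangent weights at its two fixed points. Call a node \emph{broken} if the tangent weights of its two coarse branches have nonzero sum.

A \emph{chain of weight $\chi$} is a fixed twisted stable map whose domain is a string of such covers, marked at its two ends, in which every component has tangent weight $\chi$ at its beginning and $-\chi$ at its end. It lies in a single component $\cZ$ of $\cX^{T'}$, and in $\cZ^+$. Suppose it has degree $\beta$ and runs from the fixed component $F$ to the fixed component $F'$. For an equivariant class $\omega$ of degree two, with weights $\omega_F,\omega_{F'}\in M_\bQ$, localization on the domain gives
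\begin{equation}\label{eqn:degree}
\omega\cdot\beta=(\omega_F-\omega_{F'})/\chi .
\end{equation}
Taking $\omega$ ample shows that chains of weight $\chi$ have bounded degree, and that such covers cannot form a cycle without a broken node. Let $\cM_{\cZ,\chi}$ be the stack of chains of weight $\chi$ in $\cZ$.

Suppose $(\cZ,\chi)$ is admissible. The Bia\l ynicki-Birula decomposition of the compact space $\cZ^+$ gives $\dim H^*(\cZ^+)\leq\dim H^*(\cZ^T)$, so $\cZ^+$ is equivariantly formal. Choose equivariant lifts of a basis of $H^2(\cZ^+)$, and define $\beta_F\in H_2(\cZ^+)$ by $\omega\cdot\beta_F=-\langle\omega_F,k\rangle$ on this basis. By \eqref{eqn:degree}, every chain from $F$ to $F'$ has degree $\beta_{F'}-\beta_F$. Let $\sE^q_{\cZ,\chi}$ be obtained from $\sE_{\cZ,\chi}$ by multiplying its block from $F$ to $F'$ by $q^{\beta_{F'}-\beta_F}$.

\subsection{Decorated graphs}
Cutting a fixed map at its broken nodes leaves maps to $\cX^T$ and chains. We associate to it a connected graph $\Gamma$.
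\begin{enumerate}
\item (edges) Each chain gives an edge, labelled by $\cZ$. Its two flags carry the tangent weights $\chi$ and $-\chi$.
\item (vertices) Each map to $\cX^T$ gives a vertex $v$, labelled by its genus $g_v$. We add an unstable vertex of genus zero for each end of a chain that is not a special point of the original curve (a free end), for each end that is one of the $n$ markings, and for each broken node joining two chains.
\item (markings) Each marking is assigned to its vertex.
\end{enumerate}
Let $G_{g,n}$ be the set of isomorphism classes of connected graphs with such labels, $n$ markings, and $b_1(\Gamma)+\sum_vg_v=g$.

\begin{lemma}\label{lm:glue}
The graph is locally constant on the fixed locus. The contribution of $\Gamma$ is $1/|\Aut\,\Gamma|$ times an integral over the product of the moduli stacks of the pieces, each taken with its own class $[\ \cdot\ ]^\vir/e_T(N^\vir)$. Besides the insertions, the integrand has a factor
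$$
\frac{\sum_i\mathrm{ev}^*\phi_i\ \mathrm{ev}'^*\phi^i}{-\bpsi-\bpsi'}
$$
for each broken node, and a factor $-\bpsi\,\mathrm{ev}^*\one$ for each free end.
\end{lemma}

\begin{proof}
In a family of fixed maps, the smoothing parameter of a broken node is a function of nonzero weight on a base with trivial action, so it vanishes. Thus broken nodes persist and the graph is locally constant. By the gluing theorem \cite[Section 5]{AGV}, the locus with graph $\Gamma$ is the quotient by $\Aut\,\Gamma$ of the fiber product of the moduli stacks of the pieces. The product is over one copy of the rigidified inertia stack of $\cX^T$ for each broken node.

Consider the normalization sequence at these nodes. Its fixed part identifies the virtual class with the Gysin pullback, along the diagonals, of the product of the virtual classes. Its moving part contributes $\prod_we_w(\cN_{w,0})$ at each node. Smoothing a node of order $r$ contributes $r/(-\bpsi-\bpsi')$. Integration over a sector of order $r$ is $1/r$ times integration over its rigidification. So the product of the diagonal class, the Euler class and $r$ is $\sum_i\phi_i\otimes\phi^i$. Finally, a free end is untwisted, and forgetting its marking adds an infinitesimal automorphism with Euler class $-\bpsi$.
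\end{proof}

In particular $\cM_{\cZ,\chi}$ is open and closed in the fixed locus of two-pointed maps, and it is proper. On it, $\bpsi_1+\chi$ and $\bpsi_2-\chi$ are nilpotent. We can therefore define $\sG:\cH_\cZ[[s]]\to s^{-1}\cH_\cZ[s^{-1}]$ by
\begin{equation}\label{eqn:G}
(\sG f,\gamma)=\int_{[\cM_{\cZ,\chi}]^\vir}
\frac{(\mathrm{ev}_1^*f)(-\bpsi_1-\chi)\ \mathrm{ev}_2^*\gamma}{(\chi+s-\bpsi_2)\,e_T(N^\vir)} .
\end{equation}

\subsection{Evaluation of the edge integrals}\label{sec:edge}

\begin{proposition}\label{prop:edge}
If $(\cZ,\chi)$ is admissible, then $\sG=\sE_{\cZ,\chi}$. In particular $\Lambda_{\cZ,\chi}$ does not depend on $k$ or $a$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:graph}, it is enough to prove that $f+\sG f\in\Lambda_{\cZ,\chi}$ for every $f\in\cH_\cZ[[s]]$.

\smallskip
\emph{Step 1: an auxiliary stack.} Let
$$
\cP=[(\cX\times(\bC^2\setminus0))/\bC^*],\qquad t\cdot(x,v_0,v_1)=(\kappa(t)x,tv_0,t^av_1).
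$$
This is a smooth DM stack with quasi-projective coarse space, fibered over $\bP(1,a)$. Put $u=v_1/v_0^a$. The part over $u\neq\infty$ is $\cX\times\bC$, and the fiber over $\infty$ is $[\cX/\mu_a]$.

Let $\hT=T\times\bC^*$ act on $\cP$, the second factor scaling $v_1$ with weight $z$. A weight $w$ of $\cX$ gives the weight $w$ on the fiber over $0$, and the weight $w-\langle w,k\rangle z$ on the fiber over $\infty$. Let $S\subset\hT$ be the graph of $\chi$, defined by $s=z-\chi=0$. Then $\hT=S\times\bC^*$, and the second factor has equivariant parameter $s$. The torus $S$ acts trivially on $\cY$, and the second factor acts on $\cY$ with the normalization chosen in Section \ref{sec:lattices}.

\smallskip
\emph{Step 2: a master space.} Let $\cW$ be the stack of chains of weight $\chi$ for the action of $S$ on $\cP$ which begin in $\cZ^T\times0$ and have degree one over the coarse base $\bP^1$. As in the proof of Lemma \ref{lm:glue}, $\cW$ is open and closed in the $S$-fixed locus of two-pointed maps to $\cP$. So it carries an action of $\hT$, an equivariant virtual class, and an $S$-moving virtual normal bundle $N^\vir_\cW$.

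Such a chain has exactly one horizontal component. This component runs from $0$ to $\infty$, because the base has tangent weight $\chi$ at $0$. All $S$-weights of the fiber over $\infty$ vanish on $k$, whereas $\langle\chi,k\rangle=1$. Hence no component lies in that fiber, and the horizontal component is the last one.

The subtorus $T'$ acts trivially on the coarse domain, so over $u\ne\infty$ the chain lies in $\cZ\times\bC$. Each of its points there has a limit under $\kappa$ in the fiber over $0$. Thus the whole chain lies in the proper substack $[(\cZ^+\times(\bC^2\setminus0))/\bC^*]$. Its degree is bounded by \eqref{eqn:degree}, applied to $\cP$. It follows that $\cW$ is proper. On coarse spaces, $\mathrm{ev}_1$ maps $\cW$ to $\cI\cZ^T$, and $\iota\circ\mathrm{ev}_2$ maps it to $\cY^+$.

\smallskip
\emph{Step 3: a class on $\cY$.} The module $H^*_{\bC^*}(\cW)$ is finitely generated over $\bQ[s]$, so
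$$
H^*_{\bC^*}(\cW)\otimes_{\bQ[s]}\cO=\prod_i\big(H^i_{\bC^*}(\cW)\otimes Q_T\big).
$$
The $S$-weights of $N^\vir_\cW$ are nonzero, so $e_{\hT}(N^\vir_\cW)$ is a unit of this ring. Also $-\bpsi_1-\chi\in H^2_{\bC^*}(\cW)$. Hence, without inverting $s$, we can form
$$
\eta=(\iota\circ\mathrm{ev}_2)_*\left(\frac{(\mathrm{ev}_1^*f)(-\bpsi_1-\chi)}{e_{\hT}(N^\vir_\cW)}\cap[\cW]^\vir\right)
\in H^*_{\bC^*}(\cY,\cY\setminus\cY^+)\otimes_{\bQ[s]}\cO .
$$
Here we push forward to the coarse space of $\cY^+$ and apply Poincar\'e duality on $\cY$. By \eqref{eqn:A},
\begin{equation}\label{eqn:inA}
\eta|_{\cY^T}\in\cO A_{\cZ,\chi}.
\end{equation}

\smallskip
\emph{Step 4: constant sections.} If a point of $\cW$ is fixed by $\hT$, its horizontal component ends at a $\hT$-fixed point. That component is therefore a \emph{constant section}: it maps to $\cZ^T\times\bP(1,a)$ with degree zero on the first factor. Let $\cS$ be the stack of constant sections. These are chains of weight $z$ for $\hT$.

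A constant section is determined by its restriction to $u\in\bC^*$, and its automorphisms are those of this restriction. The restriction amounts to a point $x$ of $\cZ^T$ and a monodromy $g\in\Aut(x)$ around $0$. So $\cS$ and $\cI\cZ^T$ have the same groupoid of $\bC$-points, and
$$
\mathrm{ev}_1=(x,g),\qquad \iota\circ\mathrm{ev}_2=(x,g,\zeta^{-1}).
$$
The pullback of $T\cP$ to such a section has three parts.
\begin{itemize}
\item The part $T\cX^T$ has $H^0=(T_x\cX^T)^g$, which is fixed, and $H^1=0$.
\item The tangent bundle of $\bP(1,a)$ has $H^1=0$. As $a\geq2$, its sections are spanned by $u\partial_u$ and $\partial_u$. The first cancels the automorphism of the domain, and the second has weight $z$.
\item The summand $\cN_{w,\alpha}$ is twisted by a line bundle of degree $\langle w,k\rangle$, whose age at $0$ is congruent to $\alpha$. The monomial $u^j$, for $j\in\alpha$, gives a copy of $\cN_{w,\alpha}$ of weight $w-jz\neq0$. It is regular at $0$ if $j\geq0$, and regular at $\infty$ if $j\leq\langle w,k\rangle$. It contributes to $H^0$ if both conditions hold, and to $H^1$ if neither does.
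\end{itemize}
There is no fixed obstruction, so $\cS$ is smooth and integration over $[\cS]^\vir$ equals integration over $\cI\cZ^T$. By \eqref{eqn:Delta}, the virtual normal bundle of $\cS$ has Euler class $z\Delta$.

\smallskip
\emph{Step 5: localization on $\cW$.} The $\hT$-fixed locus of $\cW$ has two parts. The first is $\cS$. There $\bpsi_1=-z$, so the class inserted at the beginning of the section is $f(s)$.

The second consists of a chain in $\cM_{\cZ,\chi}$ followed by a constant section. The node joining them is unbroken for $S$, so every such map lies in $\cW$. It is broken for $\hT$, and we apply Lemma \ref{lm:glue} to $\cP$. The normal direction of the fiber over $0$ contributes $1/z$ on the chain and $z$ at the node, and these cancel. Smoothing the node gives $1/(z-\bpsi_2)$. By \eqref{eqn:G}, integrating over the chain inserts the class $\sG f$ at the beginning of the section.

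On both parts, $N^\vir_\cW$ and the virtual normal bundle inside $\cW$ add up to the full $\hT$-moving part. Integration over $\cY^T$ is $1/a$ times integration over $\cI\cZ^T$. Virtual localization on $\cW$ and ordinary localization on $\cY$ therefore give
$$
\frac1a\cdot\frac{\eta|_{\cY^T}}{e^+e^-}=\frac{f+\sG f}{z\Delta},
\qquad\text{that is,}\qquad
f+\sG f=\frac za\cdot\frac{U}{e^-}\cdot\eta|_{\cY^T}.
$$
By \eqref{eqn:inA}, this lies in $\Lambda_{\cZ,\chi}$.
\end{proof}

\subsection{Sum over graphs}
By Assumption \ref{assume}, each edge $e$ can be oriented so that its pair $(\cZ,\chi)$ is admissible, where $\chi$ is the weight of the first flag. Put
\begin{equation}\label{eqn:V}
V_e(x_1,x_2)=\sum_i\phi^i\otimes\sE^q_{\cZ,\chi}\Big(\frac{\phi_i}{\chi+s-x_1}\Big)\Big|_{s=-\chi-x_2},
\end{equation}
where $\phi_i$ runs through a basis of $\cH_\cZ$. By Proposition \ref{prop:edge},
$$
V_e(x_1,x_2)=\sum_{i,j}\phi^i\otimes\phi^j\int_{[\cM_{\cZ,\chi}]^\vir}
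\frac{q^\beta\ \mathrm{ev}_1^*\phi_i\ \mathrm{ev}_2^*\phi_j}{(-\bpsi_1-x_1)(-\bpsi_2-x_2)\,e_T(N^\vir)},
$$
where $\beta$ is the degree of the chain. This is a polynomial in $(\chi-x_1)^{-1}$ and $(-\chi-x_2)^{-1}$. It is the contribution, in Lemma \ref{lm:glue}, of a chain together with nodes joining it to two stable vertices. The three formulas \eqref{eqn:unstable}, with $w$ the tangent class at the end of the chain, give the factors for a free end, a marked end, and a broken node between two chains. This proves the following.

\begin{theorem}\label{thm:main}
Let $\cX$ satisfy Assumption \ref{assume}. For all $g$ and all $\gamma_1,\dots,\gamma_n\in\cH$,
$$
\sum_\beta q^\beta\langle\gamma_1\bpsi^{a_1},\dots,\gamma_n\bpsi^{a_n}\rangle_{g,\beta}
=\sum_{\Gamma\in G_{g,n}}\frac1{|\Aut\,\Gamma|}
\Big(\bigotimes_{v}\langle\ \cdots\rangle^\tw_{g_v}\Big)
\Big(\bigotimes_{j=1}^n\gamma_j\bpsi^{a_j}\otimes\bigotimes_eV_e(\bpsi,\bpsi')\Big).
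$$
Each marking, and each of the two tensor factors of $V_e$, is inserted in the bracket of its vertex. The brackets are those of Section \ref{sec:vertex}, and $V_e$ is given by \eqref{eqn:V} and \eqref{eqn:E}. Finitely many graphs contribute in each degree.
\end{theorem}

\section{Recovering the edge lattices}\label{sec:torelli}

Except in Section \ref{sec:GKM}, the coarse space $X$ is projective and degrees lie in $H_2(X;\bQ)$. We write $A_\chi$, $\Lambda_\chi$, $\sE_\chi$, $\sE^q_\chi$ for the direct sums over all $\cZ$.

\subsection{Poles of the fundamental solution}\label{sec:poles}
Define an operator $L(z)$ on $\cH$ by
$$
(L(z)\gamma,\gamma')=(\gamma,\gamma')+\sum_{\beta\neq0}q^\beta\Big\langle\gamma,\frac{\gamma'}{z-\bpsi}\Big\rangle_{0,\beta}.
$$
Its coefficients $L_\beta$ are rational in $z$, and we expand them at $z=\chi+s$.

\begin{proposition}\label{prop:poles}
On $\cH[[s]]$ we have
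\begin{equation}\label{eqn:poles}
\sE^q_\chi=P_-L\,(P_+L)^{-1}.
\end{equation}
The operators $\omega\star$ of small quantum multiplication by the classes $\omega\in H^2_T(X)$ determine every $\Lambda_\chi\subset\cH((s))$.
\end{proposition}

\begin{proof}
Consider a fixed locus on which the cotangent line at the second marking has weight $w$. Its contribution to $L(z)\gamma$ is a polynomial in $(z-w)^{-1}$ without constant term. So $P_-L\gamma$ is the contribution of the maps whose second marking is the end of a chain of weight $\chi$. Likewise $P_+L\gamma$ is $\gamma$ plus the contribution of all the other maps.

Remove that chain from a map of the first kind. Either nothing remains, or we get a map of the second kind, because the node we cut was broken. Every map of the second kind can be glued in this way. Lemma \ref{lm:glue}, formula \eqref{eqn:G} and Proposition \ref{prop:edge} now give
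$$
P_-L\gamma=\sE_\chi^qP_+L\gamma .
$$
Thus $L\gamma$ lies in the graph of $\sE^q_\chi$. This graph is obtained from $\Lambda_\chi$ by rescaling summands by the monomials $q^{\beta_F}$, so it is an $\cO$-module. Hence $P_-Lf=\sE^q_\chi P_+Lf$ for all $f\in\cH[[s]]$. Since $P_+L=1+O(q)$ is invertible, \eqref{eqn:poles} follows.

The divisor equation and the topological recursion relation \cite{AGV,Ts} give
$$
z(\omega\cdot\beta)L_\beta+\omega L_\beta-L_\beta\,\omega=\sum_{\beta'\neq0}L_{\beta-\beta'}\,(\omega\star)_{\beta'} .
$$
For $\beta\neq0$, choose $\omega$ with $\omega\cdot\beta\neq0$. The operator applied to $L_\beta$ on the left is then invertible over $Q_T(z)$. Iterating, we express $L_\beta$ through the coefficients of the operators $\omega\star$; the process stops because ample degrees decrease. Now \eqref{eqn:poles} gives $\sE^q_\chi$, which is a polynomial in $q$. Its value at $q=1$ has graph $\Lambda_\chi$.
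\end{proof}

\subsection{Projective stacks}
Let $\cX$ and $\cX'$ be smooth DM stacks with $T$-actions and projective coarse spaces. Suppose given an isomorphism $\cX^T\cong\cX'^T$ which identifies the equivariant normal bundles, and also the subspaces $H^2_T(X)$ and $H^2_T(X')$ of $H^2_T(\cX^T)$. It identifies the spaces of insertions. It also identifies the curve classes, since $H^2(X)=H^2_T(X)/M_\bQ$.

\begin{theorem}\label{thm:stacks}
In this situation the following are equivalent.
\begin{enumerate}
\item[(a)] Small quantum multiplication by the classes in $H^2_T(X)$ is the same for $\cX$ and $\cX'$.
\item[(b)] The equivariant descendant invariants of $\cX$ and $\cX'$ agree in all genera and degrees.
\item[(c)] $A_\chi(\cX)=A_\chi(\cX')$ inside $H^*(\cI\cX^T)[s]$, for all $\chi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (c). The factor $U/e^-$ depends only on $\cX^T$ and $\cN$, so the lattices and the operators $\sE_\chi$ agree. The degrees of the edges agree by \eqref{eqn:degree}, and the vertex terms agree by hypothesis. Theorem \ref{thm:main} gives (b), which implies (a).

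Assume (a). By Proposition \ref{prop:poles} the lattices agree. Dividing by $U/e^-$, the modules $\cO A_\chi$ agree. The ring $\cO$ is faithfully flat over $\bQ[s]_{(s)}$, and a graded submodule is determined by its localization at $(s)$. This gives (c).
\end{proof}

\subsection{Varieties with isolated fixed points}
Let $X$ be a smooth projective $T$-variety with $X^T$ finite. By the Bia\l ynicki-Birula decomposition, restriction gives embeddings
$$
H^*_T(X)\subset\bigoplus_{p\in X^T}R_T,\qquad K_T(X)\otimes\bC\subset\bigoplus_{p\in X^T}\bC[T].
$$
The fixed points correspond to the primitive idempotents of $\cH$. So, for a second such variety $X'$, every isomorphism of $R_T$-algebras $H^*_T(X)\cong H^*_T(X')$ comes from a bijection of fixed points.

\begin{theorem}\label{thm:K}
For a bijection $X^T\to X'^T$, the following are equivalent.
\begin{enumerate}
\item[(a)] It identifies $H^*_T(X)$ with $H^*_T(X')$ and preserves the small equivariant quantum product.
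\item[(b)] It identifies $H^*_T(X)$ with $H^*_T(X')$ and preserves the equivariant descendant invariants in all genera.
\item[(c)] It preserves the tangent representations and identifies $K_T(X)\otimes\bC$ with $K_T(X')\otimes\bC$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $K_T(X)\otimes\bC$ and the family $\{A_\chi\}$ determine each other. Let $t\in T$. The localization and completion theorems of Atiyah and Segal identify the completion of $K_T(X)\otimes\bC$ at $t$ with the completion of $H^*_T(X^t;\bC)$; see \cite{Ro}. On each fixed point, the identification is pullback by $\xi\mapsto te^\xi$. A submodule of a finitely generated $\bC[T]$-module is determined by its completions. So to know $K_T(X)\otimes\bC$ is to know all the subrings $H^*_T(X^t)\subset\bigoplus_pR_T$.

Given $\chi$, let $\chi_0$ generate $\bZ\chi\cap M$. The subgroup generated by $T'$ and $\kappa(\zeta)$ is $\ker\chi_0$. Thus $A_\chi$ carries the same information as $H^*_T(X^{\ker\chi_0})$. The component group of $\ker\chi_0$ is cyclic, so $X^{\ker\chi_0}=X^t$ for some $t$. Conversely, $X^t$ is smooth and projective, and the Chang-Skjelbred lemma \cite{CS} gives
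$$
H^*_T(X^t)=\bigcap_{T'}H^*_T\big((X^t)^{T'}\big),
$$
where $T'$ runs through the subtori of codimension one. Each $(X^t)^{T'}$ is $X^T$ or some $X^{\ker\chi_0}$. This proves the claim.

Now (c) gives $H^*_T(X)=H^*_T(X')$ on taking $t=1$, and then (b) follows from Theorem \ref{thm:stacks}. Clearly (b) implies (a).

Assume (a). By Proposition \ref{prop:poles}, the lattices $\Lambda_\chi$ agree. Let $m_p(w)$ be the multiplicity of the weight $w$ in $T_pX$. The class $e^-$ vanishes at $p$ to order
$$
n_p(\chi)=\sum_{c\in\bZ_{>0}}m_p(-c\chi)
$$
in $s$. Since $U$ is a unit and $1\in A_\chi\subset\cH[[s]]$, the number $n_p(\chi)$ is the largest order of pole of the $p$-component of an element of $\Lambda_\chi$. So the numbers $n_p(\chi)$ agree for $X$ and $X'$. By M\"obius inversion, the tangent representations agree. Theorem \ref{thm:stacks} now shows that the $A_\chi$ agree, and (c) follows.
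\end{proof}

\begin{example}\label{ex:surfaces}
Start with the complete fan with rays $\pm(1,0)$, $\pm(1,1)$, $\pm(0,1)$. Let $X$ be the toric surface obtained by adding the rays $(2,1)$ and $(1,2)$, and $X'$ the one obtained by adding $\pm(2,1)$. Let $T=\bC^*$ act through the cocharacter $(1,-1)$. Each surface has eight fixed points, with the pairwise distinct tangent representations
$$
\{1,1\},\ \{-1,3\},\ \{-3,2\},\ \{-2,3\},\ \{-3,1\},\ \{-1,2\},\ \{-2,1\},\ \{-1,-1\}.
$$
So exactly one bijection preserves the tangent representations. For either surface, $H^*_T\subset\bigoplus_pR_T$ consists of the constants in degree $0$, the hyperplane $\sum_pf_p/e_T(T_p)=0$ in degree $2$, and everything in higher degrees. Hence this bijection identifies the rational equivariant cohomology rings and the equivariant Chern classes.

The $\mu_2$-fixed curve through $\{-3,2\}$ ends at $\{-2,3\}$ in $X$, and at $\{-2,1\}$ in $X'$. So $H^0_T(X^{\mu_2})\neq H^0_T(X'^{\mu_2})$. By Theorem \ref{thm:K} and its proof, no isomorphism of $R_T$-algebras $H^*_T(X)\cong H^*_T(X')$ preserves the quantum product.
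\end{example}

\subsection{Abstract stacky GKM graphs}\label{sec:GKM}
Consider an abstract stacky GKM graph in the sense of \cite[Section 4]{LS}. By its \emph{vertex data} we mean the finite groups at the vertices, together with the character and the weight at each flag. The GKM condition forces every chain to be irreducible. The integral over the chains in a compact orbit closure $\mathfrak l$ can be computed in the total space of the normal bundle of $\mathfrak l$, which satisfies Assumption \ref{assume}. Hence Theorem \ref{thm:main} and formula \eqref{eqn:poles} hold, with the same proofs, for the formal invariants of \cite{LS}. Rays contribute zero to $\sE_\chi$.

Let $\mathfrak l$ have ends $x=\cB G_x$ and $y=\cB G_y$. Let $\varphi_x,\varphi_y$ be the characters of its tangent lines, of orders $r_x,r_y$, and let $w_x$ be its tangent weight at $x$. Covers of degree $d\geq1$ have weight $\chi=r_xw_x/d$. The stack $\cY$ is a disjoint union of points and curves, and each curve has one fixed point over $x$ and one over $y$. By the description of the normal bundle of $\cY^T$ in Section \ref{sec:lattices}, the curves define a bijection of conjugacy classes
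$$
b_{\mathfrak l,d}:\{c\in\mathrm{Conj}(G_x):\varphi_x(c)=e^{2\pi\sqrt{-1}d/r_x}\}
\longrightarrow
\{c'\in\mathrm{Conj}(G_y):\varphi_y(c')=e^{-2\pi\sqrt{-1}d/r_y}\}.
$$

\begin{theorem}\label{thm:GKM}
Two abstract stacky GKM graphs with the same underlying graph and the same vertex data have the same formal equivariant invariants in all genera if and only if they have the same bijections $b_{\mathfrak l,d}$. It suffices to compare the two-pointed descendant invariants of genus zero.
\end{theorem}

\begin{proof}
On the curve joining $c$ to $c'=b_{\mathfrak l,d}(c)$, the module $A$ consists of the pairs of polynomials with equal constant terms. We have $e^-=1$ at $c$ and $e^-=ds/r_y$ at $c'$. Formula \eqref{eqn:E} becomes
$$
\sE\big(h(s)\one_c\big)=h(0)\,\frac{r_y}{ds}\cdot\frac{U_{c'}}{U_c}\bigg|_{s=0}\one_{c'},\qquad h\in\cO,
$$
and $\sE$ vanishes on the other sectors. The units $U_c$ and $U_{c'}$ depend only on the vertex data, and so do the vertex terms. By Theorem \ref{thm:main}, the bijections determine the invariants. Conversely, the two-pointed invariants determine $\sE$ by \eqref{eqn:poles}. The coefficient above is nonzero, so $\sE$ determines $c'$ from $c$.
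\end{proof}

\begin{thebibliography}{AKLPR}

\bibitem[AGV]{AGV} D. Abramovich, T. Graber, A. Vistoli, \emph{Gromov-Witten theory of Deligne-Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem[AHR]{AHR} J. Alper, J. Hall, D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).

\bibitem[AKLPR]{AKLPR} D. Aranha, A. Khan, A. Latyntsev, H. Park, C. Ravi, \emph{Virtual localization revisited}, arXiv:2207.01652.

\bibitem[CKL]{CKL} H.-L. Chang, Y.-H. Kiem, J. Li, \emph{Torus localization and wall crossing for cosection localized virtual cycles}, Adv. Math. 308 (2017).

\bibitem[CS]{CS} T. Chang, T. Skjelbred, \emph{The topological Schur lemma and related results}, Ann. of Math. 100 (1974).

\bibitem[Fa]{Fan} H. Fan, \emph{Chern classes and Gromov-Witten theory of projective bundles}, arXiv:1705.07421.

\bibitem[FL]{FL} H. Fan, Y.-P. Lee, \emph{On Gromov-Witten theory of projective bundles}, Michigan Math. J. 69 (2020).

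\bibitem[Gi]{Gi} A. Givental, \emph{Equivariant Gromov-Witten invariants}, Internat. Math. Res. Notices (1996).

\bibitem[GP]{GP} T. Graber, R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem[HM]{HM} D. Holmes, G. Muratore, \emph{Computations in equivariant Gromov-Witten theory of GKM spaces}, arXiv:2509.07562.

\bibitem[Ir]{Ir} H. Iritani, \emph{Shift operators and toric mirror theorem}, Geom. Topol. 21 (2017).

\bibitem[JK]{JK} T. Jarvis, T. Kimura, \emph{Orbifold quantum cohomology of the classifying space of a finite group}, Contemp. Math. 310 (2002).

\bibitem[LS]{LS} C.-C. M. Liu, A. Sheshmani, \emph{Stacky GKM graphs and orbifold Gromov-Witten theory}, arXiv:1807.05697.

\bibitem[MO]{MO} D. Maulik, A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).

\bibitem[MM]{MM} A. Musta\c{t}\u{a}, A. Musta\c{t}\u{a}, \emph{Gromov-Witten invariants for varieties with $\bC^*$ action}, arXiv:1505.01471.

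\bibitem[OP]{OP} A. Okounkov, R. Pandharipande, \emph{Quantum cohomology of the Hilbert scheme of points in the plane}, Invent. Math. 179 (2010).

\bibitem[Ro]{Ro} I. Rosu, \emph{Equivariant $K$-theory and equivariant cohomology}, with an appendix by A. Knutson and I. Rosu, Math. Z. 243 (2003).

\bibitem[Se]{Se} P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997).

\bibitem[Sk]{Sk} J. Skowera, \emph{Bia\l ynicki-Birula decomposition of Deligne-Mumford stacks}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem[Ts]{Ts} H.-H. Tseng, \emph{Orbifold quantum Riemann-Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010).

\bibitem[Zo]{Zo} Z. Zong, \emph{Equivariant Gromov-Witten theory of GKM orbifolds}, arXiv:1604.07270.

\end{thebibliography}

\end{document}
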